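\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}
\title{Degree sequences forcing matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a P\'osa-type strengthening of the exact vertex degree condition for a perfect matching in a
$3$-uniform hypergraph, due to K\"uhn, Osthus and Treglown and to Khan. In our result only slightly more
than a third of the $n$ vertices need to exceed the threshold $\binom{n-1}{2}-\binom{2n/3}{2}$. The other
degrees may follow an explicit curve which descends to $(3/10+o(1))\binom n2$. The curve is best possible
at every point beyond the first third of the degree sequence, and the result contains a theorem of Bowtell
and Hyde. We also obtain a version for matchings of any given size, and a degree sequence strengthening
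of the exact vertex degree theorem for $k$-uniform hypergraphs for every $k\ge3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{matching} in a hypergraph is a set of pairwise disjoint edges. It is \emph{perfect} if every vertex
lies in one of these edges. For $k\ge 3$ one cannot expect a good description of the $k$-uniform
hypergraphs (or \emph{$k$-graphs}) with a perfect matching, since recognising them is NP-complete. Much
work has therefore gone into sufficient conditions on the degrees. For graphs, Dirac's minimum degree
condition is only the first result of this kind: P\'osa~\cite{posa} and Chv\'atal~\cite{chv} showed that many
vertices may fall far below it. Here we ask how far the same is true for hypergraphs.

The \emph{degree} of a vertex is the number of edges containing it. We write $d_1\le\dots\le d_n$ for the
degree sequence of a $k$-graph $H$ on $n$ vertices, and we put
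$$D_k(n,d):=\binom{n-1}{k-1}-\binom{n-d}{k-1}.$$
The $k$-graph formed by all $k$-sets meeting a fixed set of $d-1$ vertices has minimum degree $D_k(n,d)$
and no matching of size $d$. Bollob\'as, Daykin and Erd\H{o}s~\cite{bde} proved that a larger minimum
degree forces such a matching when $d$ is small compared to $n$. For perfect matchings in $3$-graphs,
H\`an, Person and Schacht~\cite{hps} found the asymptotic threshold $\frac59\binom n2$. The exact result
is as follows. (The case $d=n/3$ was obtained independently by Khan~\cite{khan}.)

\begin{thm}[K\"uhn, Osthus and Treglown~\cite{kot}]\label{kot}
If $n$ is sufficiently large and $1\le d\le n/3$, then every $3$-graph on $n$ vertices with
$d_1>D_3(n,d)$ has a matching of size $d$.
\end{thm}

To our knowledge, the strongest P\'osa-type condition on vertex degrees proved so far is the following
asymptotic one.

\begin{thm}[Bowtell and Hyde~\cite{bh}]\label{bh}
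Let $\gamma>0$, let $n$ be a sufficiently large multiple of $3$ and let $1\le q\le(1-\sqrt{2/3})n$.
A $3$-graph on $n$ vertices has a perfect matching if $d_i\ge(\frac13+\gamma)\binom n2+iq$ for $i\le q$,
$d_i\ge(\frac49+\gamma)\binom n2$ for $q<i\le n/3$, and $d_i\ge(\frac59+\gamma)\binom n2$ for $i>n/3$.
\end{thm}

Our main result strengthens both theorems. Define a continuous nondecreasing function by
$$
f(u):=\begin{cases}
\frac3{10}+\frac u2 & \text{if } 0\le u\le \frac15,\\[2pt]
2u & \text{if } \frac15\le u\le \frac29,\\[2pt]
\frac49 & \text{if } \frac29\le u\le \frac59,\\[2pt]
1-\frac{8u}3+3u^2 & \text{if } \frac59\le u\le \frac23,\\[2pt]
\frac59 & \text{if } \frac23\le u\le 1.
\end{cases}
$$

\begin{thm}\label{main}
For every $\gamma>0$ there is an $n_0$ with the following property. Let $H$ be a $3$-graph on $n\ge n_0$
vertices such that for every $i\le n$
\begin{equation}\label{cond}
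d_i\ge \bigl(f(i/n)+\gamma\bigr)\binom n2\qquad\text{or}\qquad d_i>D_3(n,\lfloor n/3\rfloor).
\end{equation}
Then $H$ has a matching of size $\lfloor n/3\rfloor$. In particular, if $3\mid n$ then $H$ has a perfect matching.
\end{thm}

Thus only $(1/3+O(\gamma))n$ vertices have to exceed the threshold of Theorem~\ref{kot}. As a simple special
case, it suffices that $4n/9$ vertices exceed it and that $d_1\ge(4/9+\gamma)\binom n2$. Since
$1/3+2u^2>3/10+u/2$ for all $u$, every degree sequence covered by Theorem~\ref{bh} satisfies~\eqref{cond}.

The following example shows that $f$ is best possible on $[1/3,1]$. Let $3\mid n$ and $n/3<a\le 2n/3$.
Give weight $0$ to $a$ vertices, weight $1/2$ to $4n/3-2a+1$ vertices and weight $1$ to the other
$a-n/3-1$ vertices. Let the edges be the triples of weight at least $1$. The total weight is less than
$n/3$, so there is no perfect matching. With $u=a/n$, the vertices of weight $0$ have degree
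$(1-8u/3+3u^2+o(1))\binom n2$ and all others have degree at least $(1-u^2-o(1))\binom n2$. Now let
$g\le f$ be continuous and nondecreasing, with $g\ne f$ on $[1/3,1]$. Then $g(u)<f(u)$ for $u=1/3$ or for
some $u\in(5/9,2/3)$. Taking $a=\lfloor un\rfloor+1$, we see that Theorem~\ref{main} fails for small
$\gamma$ if $f$ is replaced by $g$. We do not claim that $f$ is optimal on $[0,1/3)$.

Theorem~\ref{main} yields a result for matchings of every size, which contains Theorem~\ref{kot}.

\begin{thm}\label{anyd}
For every $\gamma>0$ there is an $n_0$ with the following property. Let $n\ge n_0$, let $1\le d\le n/3$
be an integer and put $N:=n+\lfloor (n-3d)/2\rfloor$. Let $H$ be a $3$-graph on $n$ vertices such that for
every $i\le n$
$$d_i\ge\binom{n-1}2-\bigl(1-f(i/N)-\gamma\bigr)\binom N2\qquad\text{or}\qquad d_i>D_3(n,d).$$
Then $H$ has a matching of size $d$.
\end{thm}

It was conjectured in~\cite{kot} that $d_1>D_k(n,n/k)$ forces a perfect matching for every $k\ge3$ and all
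large $n$ divisible by $k$. This was recently proved by Han, Lu, Wang and Yuan~\cite{hlwy}, who determined
the exact thresholds for all types of minimum degree. Their proof builds on the solution of Feige's
conjecture (see~\cite{fu} and the account in~\cite{hlwy}) and on a stability theorem of Cao, Liu and
Zhang~\cite{clz}. Using one of their intermediate results, we strengthen the vertex degree theorem for
every $k$. Write $\theta_k:=(1-1/k)^{k-1}$, so that $D_k(n,n/k)=(1-\theta_k+o(1))\binom{n-1}{k-1}$.

\begin{thm}\label{anyk}
For all $k\ge3$ and $\gamma>0$ there are $\eta>0$ and $n_0$ with the following property. Let $H$ be a
$k$-graph on $n\ge n_0$ vertices, where $k\mid n$. Suppose that
\begin{itemize}
\item[(i)] every vertex has degree at least $(1-2\theta_k+\gamma)\binom{n-1}{k-1}$;
\item[(ii)] all but at most $\eta n$ vertices have degree at least $(1-\theta_k-\eta)\binom{n-1}{k-1}$;
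\item[(iii)] at least $(1/k+\gamma)n$ vertices have degree greater than $D_k(n,n/k)$.
\end{itemize}
Then $H$ has a perfect matching.
\end{thm}

Our first example shows that neither $1/k$ nor $D_k(n,n/k)$ can be lowered in~(iii). The constant
$1-2\theta_k$, which equals $1/9$ for $k=3$, is also best possible. Indeed, fix a set $W$ of $n/k$ vertices
and a vertex $x\notin W$. Take all $k$-sets meeting $W$, except for those which contain $x$ and exactly one
vertex of $W$. There is no perfect matching, and $x$ has degree $(1-2\theta_k+o(1))\binom{n-1}{k-1}$. For large $n$,
every other vertex has degree at least
$$D_k(n,n/k)+\binom{n-n/k-1}{k-2}-\frac nk\binom{n-n/k-2}{k-3}>D_k(n,n/k).$$

Minimum degree conditions have been relaxed in other ways too. Degree sums of adjacent vertices were
studied by Zhang, Zhao and Lu~\cite{zzl}. Ore-type conditions on degree sums over non-edges were obtained
by Guo, Kan, Lu and Yuan~\cite{gkly} and by Wei and Xu~\cite{wx}. The condition of~\cite{gkly} forces the
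vertices below the threshold to span a complete hypergraph, whereas ours do not. Zhang, Cao and
Lu~\cite{zcl} gave conditions on the largest degrees which force a matching of size $d$ when $d$ is well
below $n/k$.

\section{Notation}\label{sec:not}

Let $H$ be a $k$-graph. A \emph{non-edge} is a $k$-set of vertices which is not an edge. We write $N_H(v)$ for
the family of $(k-1)$-sets which form an edge with $v$. For $X\subseteq V(H)$, the induced subhypergraph is
denoted by $H[X]$, and $H-X:=H[V(H)\setminus X]$. We say that $X$ \emph{spans} the edges of $H[X]$. The set of
vertices covered by a matching $M$ is $V(M)$. When $H$ satisfies~\eqref{cond}, we label its vertices
$v_1,\dots,v_n$ so that $v_i$ has degree $d_i$.

A \emph{perfect fractional matching} assigns nonnegative weights to the edges so that the edges at each
vertex have total weight $1$. The \emph{load} of a pair of vertices is the total weight of the edges
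containing it. A statement made under the assumption $a\ll b$ is asserted for all positive $a$ which are small
enough in terms of $b$. Longer hierarchies are read from right to left.

\section{Preliminaries and outline of proof}\label{sec:prelim}

We may assume throughout that $\gamma$ is small. Note that $|f(u)-f(u')|\le2|u-u'|$, and that the slope of
$f$ is at least $2/3$ on $[5/9,2/3]$. Moreover,~\eqref{cond} implies that
\begin{equation}\label{approx}
d_i\ge\min\{f(i/n)+\gamma,\,5/9\}\,n^2/2-O(n)\quad\text{for all }i,
\end{equation}
and that $d_i>D_3(n,\lfloor n/3\rfloor)$ for all $i\ge(2/3-\gamma/4)n$.

As in~\cite{kot}, we distinguish whether or not some set of about $2n/3$ vertices spans few edges. There
are three steps.

\medskip\noindent
{\bf Step 1:} We find a matching which covers almost all vertices (Lemma~\ref{almost}). Following the
approach of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{afh}, we use linear programming duality
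to turn this into an inequality for vertex weights. This inequality (Lemma~\ref{weights}) is the main new
ingredient.

\noindent
{\bf Step 2:} If there is no large sparse set, we complete the matching by the absorbing method of R\"odl,
Ruci\'nski and Szemer\'edi~\cite{rrs} (Lemma~\ref{absorb}).

\noindent
{\bf Step 3:} If there is a large sparse set, we remove the atypical vertices and reserve some vertices of
large degree to complete the matching (Section~\ref{sec:ext}). Unlike in the minimum degree problem, $H$
need not be close to the extremal example here, so Step~1 is needed again.

\medskip
We use three known results. The first is a form of the Frankl--R\"odl--Pippenger theorem, and the third is
needed only for Theorem~\ref{anyk}.

\begin{thm}[Kahn~\cite{kahn}]\label{kahn}
Let $\delta\ll\sigma$. If a $3$-graph on $n$ vertices has a perfect fractional matching in which every pair
has load at most $\delta$, then it has a matching covering all but at most $\sigma n$ vertices.
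\end{thm}

\begin{thm}[Daykin and H\"aggkvist~\cite{dh}]\label{dh}
A $k$-partite $k$-graph with classes of size $m$, in which every vertex has degree greater than
$(1-1/k)m^{k-1}$, has a perfect matching.
\end{thm}

\begin{thm}[Han, Lu, Wang and Yuan {\cite[Theorem~5.1]{hlwy}}]\label{hlwy}
Let $k\ge3$, $k\mid n$ and $1/n\ll\delta\ll\eps,1/k$. Let $H$ be a $k$-graph on $n$ vertices with
$d_1\ge(1-\theta_k-\delta)\binom{n-1}{k-1}$ in which every set of $(1-1/k)n$ vertices spans more than
$\eps\binom nk$ edges. Then $H$ has a perfect matching.
\end{thm}

The outcome of Step~1 is the next lemma, which is proved in Section~\ref{sec:main}.

\begin{lemma}\label{almost}
Let $1/n\ll\rho,\sigma$ and let $m$ be an integer with $n/3\le m\le n$. Let $H$ be a $3$-graph on $n$
vertices such that
\begin{itemize}
\item $d_i\ge(f(i/n)-\rho)n^2/2$ for all $i$;
\item $d_i\ge(f(i/n)+3\rho)n^2/2$ for all $i\le m$;
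\item every set of more than $m$ vertices spans at least $\rho n^3$ edges.
\end{itemize}
Then $H$ has a matching covering all but at most $\sigma n$ vertices.
\end{lemma}

\begin{cor}\label{almost2}
Let $1/n\ll\rho\ll1$. If a $3$-graph on $n$ vertices satisfies $d_i\ge(f(i/n)-\rho)n^2/2$ for all $i$, then it
has a matching covering all but at most $40\rho n$ vertices.
\end{cor}

\begin{proof}
Add $a:=\lceil18\rho n\rceil$ new vertices and all triples meeting them, and let $N:=n+a$. Then
$n^2\le(1-18\rho)N^2$. Since $1-f\ge4/9$, the old vertex of degree $d_i$ lies in at most
$$(1-f(i/n)+\rho)n^2/2\le(1-f(i/N)-7\rho)N^2/2$$
non-edges. So Lemma~\ref{almost} applies with $m=N$ and $\sigma=\rho$. After discarding the edges which contain
new vertices, at most $\rho N+2a\le40\rho n$ old vertices are uncovered.
\end{proof}

We also need a version of the theorem of Bollob\'as, Daykin and Erd\H{o}s in which only a few vertices have
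large degree. Sharper results of this kind appear in~\cite{zcl}; we include the standard argument.

\begin{lemma}\label{small}
Let $k\ge3$ and $t\ge1$. If a $k$-graph $F$ on $n$ vertices has at least $2k^3t$ vertices of degree greater
than $D_k(n,t)$, then it has a matching of size $t$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=1$ being clear. Let $t\ge2$ and $b:=\binom{n-2}{k-2}$. Suppose that some
vertex $v$ has degree greater than $k(t-1)b$. Since $D_k(n,t)-b=D_k(n-1,t-1)$, there is a matching of size
$t-1$ in $F-v$, and some edge at $v$ avoids it.

So assume that all degrees are at most $k(t-1)b$. If $F$ has no matching of size $t$, then some $k(t-1)$
vertices meet all edges, and so $F$ has at most $k^2(t-1)^2b$ edges. But $n\ge2k^3t$ gives
$D_k(n,t)\ge(t-1)\binom{n-t}{k-2}\ge(t-1)b/2$. Summing degrees, we find more than $k^2t(t-1)b$ edges, a
contradiction.
\end{proof}

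\section{Extremal case}\label{sec:ext}

We first remove the atypical vertices. The next lemma serves for both Theorem~\ref{main} and
Theorem~\ref{anyk}. Its proof adapts the argument in~\cite[Section~4]{kot}.

\begin{lemma}\label{clean}
Let $k\ge3$ and $1/n\ll\eps\ll\alpha\ll\beta\ll\gamma,1/k$. Put $d:=\lfloor n/k\rfloor$ and $D:=D_k(n,d)$. Let $H$
be a $k$-graph on $n$ vertices with $d_1\ge(1-2\theta_k+\gamma)\binom{n-1}{k-1}$ in which at least
$(1/k+\gamma)n$ vertices have degree greater than $D$. Let $I,W$ be a partition of $V(H)$ such that $|W|=d$ and
$I$ spans at most $\eps n^k$ edges. Then there are a matching $M$ and sets $V'\subseteq I\setminus V(M)$ and
$W'\subseteq W\setminus V(M)$ such that
\begin{itemize}
\item[(a)] $|M|\le3\alpha n$, $|W'|=d-|M|$ and $|V'|=(k-1)|W'|$;
\item[(b)] every vertex of $V'$ lies in at most $\sqrt\eps n^{k-1}$ edges of $H[I]$;
\item[(c)] $H[X\cup Y]$ has a perfect matching whenever $X\subseteq V'$ and $Y\subseteq W'$ are such that
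$|X|=(k-1)|Y|$, $|Y|\ge\beta n$, and at most $100\alpha n$ vertices of $X$ have degree less than
$D-\eps n^{k-1}$ in $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $v\in I$ \emph{crowded} if it lies in more than $\sqrt\eps n^{k-1}$ edges of $H[I]$. At most $k\sqrt\eps n$
vertices are crowded. Let $A$ be the set of vertices in $I$ which are not crowded and have degree at least
$D-\eps n^{k-1}$. At least $\gamma n$ vertices of $I$ have degree greater than $D$, so $|A|\ge\gamma n/2$.

A vertex of $I$ lies in $D+O(n^{k-2})$ sets of size $k$ which meet $W$. So every vertex of $A$ lies in at most
$2\sqrt\eps n^{k-1}$ non-edges meeting $W$. Call a non-edge \emph{missing} if it meets both $A$ and $W$. There
are at most $2\sqrt\eps n^k$ of these. Call a vertex \emph{bad} if it is crowded or lies in more than
$\alpha n^{k-1}$ missing sets. Then at most $\alpha n$ vertices are bad.

Let $c$ be the number of bad vertices in $W$, let $W_1$ consist of the other vertices of $W$, and let
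$V_1:=V(H)\setminus W_1$. So $|V_1|=n-d+c$. A vertex of degree greater than $D$ lies in fewer than
$\binom{n-d}{k-1}$ non-edges. Hence at least $\gamma n\ge2k^3c$ vertices have degree greater than
$D_k(|V_1|,c)$ in $H[V_1]$. By Lemma~\ref{small}, $H[V_1]$ has a matching of size $c$ (this is trivial if $c=0$).

We extend this matching greedily. The number of $(k-1)$-sets with at least two vertices in $W$ is
$(1-2\theta_k+o(1))\binom{n-1}{k-1}$. So every vertex of $V_1$ lies in at least $\frac\gamma2\binom{n-1}{k-1}$
edges with at most one vertex in $W_1$, and we can cover the remaining bad vertices by disjoint edges of this
kind. For each of these edges which avoids $W_1$, we add a further disjoint edge with exactly two vertices in
$W_1$. Such an edge can be found at any uncovered vertex of $A$.

The resulting matching $M$ covers all bad vertices, has at most $3\alpha n$ edges and satisfies
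$|M|=c+|V(M)\cap W_1|$. So $W':=W\setminus V(M)$ has size $d-|M|$. As $n\ge kd$, we can choose
$V'\subseteq I\setminus V(M)$ of size $(k-1)|W'|$. This gives (a) and (b).

For (c), split $X$ into $k-1$ classes of size $|Y|$ and take $Y$ as the last class. A non-edge with one vertex
in each class is either missing or has $k-1\ge2$ vertices in $X\setminus A$. Since
$|X\setminus A|\le100\alpha n$, every vertex lies in at most $101\alpha n^{k-1}<|Y|^{k-1}/k$ such non-edges. So
Theorem~\ref{dh} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{anyk}]
Choose $1/n_0\ll\eta\ll\eps\ll\alpha\ll\beta\ll\gamma,1/k$. Suppose first that some set of $(1-1/k)n$ vertices
spans at most $\eps n^k$ edges, and apply Lemma~\ref{clean}. By (ii), we may take $X=V'$ and $Y=W'$ in (c).
Together with $M$ this gives a perfect matching.

Otherwise, use (i) to cover the exceptional vertices in (ii) greedily by a matching with at most $\eta n$
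edges. The remaining $k$-graph has $n'\ge(1-k\eta)n$ vertices and minimum degree at least
$(1-\theta_k-2k^2\eta)\binom{n'-1}{k-1}$. Any $(1-1/k)n'$ of its vertices span at least
$(\eps-k\eta)n^k>\eps\binom{n'}k$ edges. So it has a perfect matching by Theorem~\ref{hlwy}.
\end{proof}

Under the hypothesis of Theorem~\ref{main}, most vertices of $V'$ may have degree far below $D$, so we cannot
apply (c) to all of $V'$. We use it only at the end.

\begin{lemma}\label{extremal}
Let $1/n\ll\eps\ll\gamma\ll1$ and $d:=\lfloor n/3\rfloor$. Let $H$ be a $3$-graph on $n$ vertices which
satisfies~\eqref{cond}, and suppose that a set $I$ of $n-d$ vertices spans at most $\eps n^3$ edges. Then $H$ has
a matching of size $d$.
\end{lemma}

\begin{proof}
Choose $\eps\ll\alpha\ll\beta\ll\gamma$ and let $W:=V(H)\setminus I$ and $D:=D_3(n,d)$. At least $(1/3+\gamma/4)n$
vertices have degree greater than $D$, and $1-2\theta_3=1/9<3/10$. So Lemma~\ref{clean}, with $\gamma/4$ in place
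of $\gamma$, yields $M$, $V'$ and $W'$. Let $r:=\lceil\beta n\rceil$. Choose a set $R\subseteq V'$ of $2r$ vertices
of degree greater than $D$, and any set $R'\subseteq W'$ of $r$ vertices. Put $V'':=V'\setminus R$ and
$W'':=W'\setminus R'$. Then $|V''|=2|W''|$ and $N:=|V''|+|W''|\ge(1-4\beta)n$.

Define a $3$-graph $H''$ on $V''\cup W''$. Its edges are those edges of $H[V''\cup W'']$ which have exactly one
vertex in $W''$, together with \emph{all} triples which have at least two vertices in $W''$. We check that $H''$
satisfies the hypothesis of Corollary~\ref{almost2} with $\alpha$ in place of $\rho$.

Every vertex of $W''$ has degree at least $\frac59N^2/2-O(n)$ in $H''$. Now fix $i\le N$, put $u:=i/N$, and
consider $v_j\in V''$ with $j\ge i$. Then $f(j/n)\ge f(u)-8\beta$. By (b) and~\eqref{approx}, the number of
non-edges of $H$ which contain $v_j$ and meet $W$ is at most
$$\max\Bigl\{\frac59-f(u)-\frac\gamma2,\,0\Bigr\}\frac{n^2}2+2\sqrt\eps n^2
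\le\Bigl(\frac59-f(u)\Bigr)\frac{N^2}2+2\sqrt\eps n^2,$$
where we used $\beta\ll\gamma$. There are $\frac59N^2/2-O(n)$ triples in $V''\cup W''$ which contain $v_j$ and
meet $W''$. So at most $i-1$ vertices have degree less than $(f(u)-\alpha)N^2/2$ in $H''$, as required.

Hence $H''$ has a matching covering all but at most $40\alpha n$ vertices. Suppose that $a$ of its edges have one
vertex in $W''$ and that $b$ have more. Then
$$2a+b\ge|V''|-40\alpha n=2|W''|-40\alpha n\ge2a+4b-40\alpha n,$$
so $3b\le40\alpha n$. Discarding these $b$ edges leaves a matching $M'$ in $H$ which covers all of $V''\cup W''$
except for a set $L$ of at most $80\alpha n$ vertices. Moreover, $|L\cap V''|=2|L\cap W''|$. By (c), applied to
$X:=R\cup(L\cap V'')$ and $Y:=R'\cup(L\cap W'')$, there is a perfect matching $M''$ in $H[R\cup R'\cup L]$. Then
$M\cup M'\cup M''$ has size $|M|+|W'|=d$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

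\subsection{An inequality for weight functions}

Let $Q\colon(0,1]\to\mathbb R$ be a nondecreasing, left-continuous function with finitely many values. (Later $Q$
will list the weights of the vertices in increasing order.) Call $(x,y)\in(0,1]^2$ \emph{$u$-light} if
$Q(u)+Q(x)+Q(y)<0$, and let $\lambda(u)$ be the area of the set of $u$-light pairs. This set is symmetric, is closed
under decreasing either coordinate, and can only grow when $u$ decreases.

\begin{lemma}\label{weights}
Let $\rho>0$. Suppose that $\lambda(u)\le1-f(u)+\rho$ for all $u$, and that $\lambda(u)\le1-f(u)-\rho$ whenever
$u\le1/3$ or $Q(u)<0$. Then $\int_0^1Q\ge0$.
\end{lemma}

The proof occupies the rest of this subsection. We first show that the middle part $(2p,1-p]$ has nonnegative
weight for a whole range of $p$. We then choose $p$ so that the top part $(1-p,1]$ compensates for the bottom part
$(0,2p]$.

\begin{claim}\label{middle}
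For every $p\in[2/9,1/3]$ we have $\int_{2p}^{1-p}Q\ge0$.
\end{claim}

\begin{proof}
This is clear if $Q(2p)\ge0$. So after rescaling we may assume that $Q(2p)=-1$. Let $U$ be uniform on $(0,1]$, let
$Y:=(\max\{Q(U),-1\}+1)/3\ge0$, and let $Y_1,Y_2$ be independent copies of $Y$. For $\tau\ge0$ put
$$F(\tau):=\mathbb P(Y\le\tau),\qquad G(\tau):=\mathbb P(\tau+Y_1+Y_2<1).$$
Write $x=F(\tau)$ and, for $\tau\le1/2$, write $y=F(1-\tau)$. Then $x\ge2p\ge4/9$ and $Q(x)\le3\tau-1$. The latter
gives $G(\tau)\le\lambda(x)$, and it gives $Q(x)<0$ if $\tau<1/3$. Thus
\begin{equation}\label{Gbound}
G(\tau)\le1-f(x)+e(\tau),
\end{equation}
where $e(\tau):=-\rho$ for $\tau<1/3$ and $e(\tau):=\rho$ otherwise.

Let $\tau_1$ be the least $\tau\ge0$ with $F(\tau)>2/3$, and let $T:=\max\{1/2,1-\tau_1\}$. Define
$\omega(\tau):=1/\min\{F(\tau),2/3\}$ for $0\le\tau<T$ and $\omega(\tau):=0$ for $\tau\ge T$. Then $\omega$ is
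nonincreasing. Let $a:=\min\{Y_1,Y_2\}$ and $b:=\max\{Y_1,Y_2\}$. The interval $(a,1-b)$ is obtained by moving
$(0,1-a-b)$ to the right, or else both are empty. So the integral of $\omega$ over the first interval is at most its
integral over the second. Taking expectations gives
\begin{equation}\label{shift}
\int_0^T\omega(\tau)\bigl(\mathbb P(a<\tau<1-b)-G(\tau)\bigr)\,d\tau\le0.
\end{equation}
Apart from finitely many $\tau$, the probability here is $2xy-x^2$ if $\tau<1/2$, and $F(1-\tau)^2$ if $\tau>1/2$.
Also $\omega=3/2$ on $(1/2,T)$. Substituting $1-\tau$ for $\tau$ on this interval turns~\eqref{shift} into
$\int_0^{1/2}\Delta(\tau)\,d\tau\le0$, where
$$
\Delta(\tau):=\begin{cases}
\bigl(2xy-x^2-G(\tau)\bigr)/x & \text{if } x\le2/3,\\[2pt]
\frac32\bigl(2xy-G(\tau)-G(1-\tau)\bigr) & \text{if } x>2/3.
\end{cases}
$$

If $4/9\le x\le2/3$ then $1-f(x)\le8x/3-3x^2$, so~\eqref{Gbound} gives
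$\Delta(\tau)\ge2(x+y-4/3)-e(\tau)/x$. If $x>2/3$, then $G(1-\tau)\le G(\tau)\le4/9+e(\tau)$ and
$(x-2/3)(y-2/3)\ge0$. So in this case
$$\Delta(\tau)\ge3(xy-4/9)-3e(\tau)\ge2(x+y-4/3)-3e(\tau).$$
In both cases the coefficient of $-e(\tau)$ lies in $[3/2,3]$. Hence these error terms contribute at least
$\frac13\cdot\frac32\rho-\frac16\cdot3\rho=0$ to the integral, and therefore
$\int_0^1F=\int_0^{1/2}(x+y)\,d\tau\le2/3$. Since $Y=0$ when $U\le2p$, we conclude that
$$\frac13\le\int_0^1(1-F)=\mathbb E\min\{Y,1\}\le\int_{2p}^{1-p}\frac{Q+1}3+p=\frac13+\frac13\int_{2p}^{1-p}Q.\qedhere$$
\end{proof}

We now choose $p$. Call a pair \emph{light} if it is $\frac29$-light. The light pairs have area less than
$1-f(2/9)=5/9$. Say that $q\in(0,1/3]$ is \emph{blocked} if $(1+q-y,y)$ is light for some $y\in[1-q,1]$. Let $p$ be
the supremum of those $q$ which are not blocked, with $p:=0$ if there are none. Then
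\begin{equation}\label{line}
(1+p-y,y)\text{ is not light for any }y\in(1-p,1].
\end{equation}
Indeed, some $q\in[1-y,p]$ is not blocked, and so even $(1+q-y,y)$ is not light.

\begin{claim}\label{area}
If $p<1/3$, then the light pairs in $(0,1-p]^2$ have area at least $5/9+2p/3-3p^2$. In particular, $p>2/9$.
\end{claim}

\begin{proof}
Every $q\in(p,1/3]$ is blocked by a light pair $(1+q-y',y')$ with $y'\ge1-q$, and~\eqref{line} forces $y'\le1-p$.
For $q=1/3$ this gives a light pair $(2/3-s,2/3+s)$ with $0\le s\le1/3-p$. For $y\in(2/3+s,1-p)$, taking $q=1-y$
shows that $(1+p-y,y)$ is light. By symmetry and monotonicity, the area in question is at least
$$\Bigl(\frac49+\frac{4s}3-3s^2\Bigr)+2\int_{2/3+s}^{1-p}(1+p-y)\,dy
=\frac59+\frac{2p}3-3p^2+2s\Bigl(\frac13-p-s\Bigr).$$
The last term is nonnegative. As the area is less than $5/9$, we must have $p>2/9$.
\end{proof}

Let $t:=-Q(2/9)$. For $z\in[0,p)$ put $\psi(z):=Q(p+z)+Q(1-z)-t$, so that $\psi\ge0$ by~\eqref{line}. For $\xi>0$,
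let $\ell(\xi)$ be the measure of $\{z\in[0,p):\psi(z)\ge\xi\}$, and let $u(\xi)<2/9$ be the measure of
$\{x:Q(x)\le-t-\xi\}$. Then
\begin{equation}\label{layers}
\int_0^{2p}Q+\int_{1-p}^1Q=\int_0^p\psi-\int_0^p(-Q-t)\ge\int_0^\infty\bigl(\ell(\xi)-u(\xi)\bigr)\,d\xi.
\end{equation}

\begin{claim}\label{levels}
Let $\xi>0$. If $p=1/3$ then $\ell(\xi)\ge u(\xi)$. If $p<1/3$ then $3\ell(\xi)+2\ell(2\xi)\ge4u(\xi)$.
\end{claim}

\begin{proof}
We may assume that $u:=u(\xi)>0$. Then $Q(u)\le-t-\xi$, every light pair is $u$-light, and
\begin{equation}\label{heavy}
1-\lambda(u)>f(u).
\end{equation}
Call $z\in[0,p)$ \emph{bad} if $(p+z,1-z)$ is $u$-light and \emph{good} otherwise. Let $\mu$ be the measure of the
good points. They satisfy $\psi(z)\ge\xi$, so $\ell(\xi)\ge\mu$. The points $z\in[0,p)$ for which $(u,1-z)$ is not
$u$-light form an initial segment, of length $\nu$ say. They are good, and they satisfy $Q(1-z)\ge2t+2\xi$. Since
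$Q(p+z)\ge-t$, it follows that $\ell(2\xi)\ge\nu$. Let $z_0$ be the infimum of the bad points, or $z_0:=p$ if there
are none. Then $\nu\le z_0\le\mu\le p$.

Let $h(z)$ be the measure of those $x\le1-p$ for which $(x,1-z)$ is $u$-light. Then $h(z)\ge u$ for $z>\nu$,
$h(z)\ge p$ for $z>z_0$, and $h(z)\ge p+z$ for bad $z$. The bad points have measure $p-\mu$ and lie in $[z_0,p)$.
So the area $S$ of the $u$-light pairs with exactly one coordinate greater than $1-p$ satisfies
\begin{align}
S=2\int_0^ph&\ge2u(z_0-\nu)+2p(p-z_0)+2\int_{z_0}^{z_0+p-\mu}z\,dz\nonumber\\
&=2u(z_0-\nu)+2p^2-2z_0\mu+(p-\mu)^2.\label{strip}
\end{align}

Suppose first that $p=1/3$ and, for a contradiction, that $\mu<u$. Let $1/3-s$ be the supremum of the bad points,
so $s\le\mu<2/9$. All pairs in $(0,2/3-s)\times(0,2/3+s]$ are $u$-light. Hence the $u$-light pairs in $(0,2/3]^2$
have area at least $4/9-s^2$. For $z>1/3-s$ we have $h(z)\ge2/3-s$, while in~\eqref{strip} we used only
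$h(z)\ge1/3$. So we may add $2s(1/3-s)\ge s^2$ to the bound~\eqref{strip}. Using $\nu\le z_0\le\mu$, we obtain
$$1-\lambda(u)\le\frac59-\Bigl(\frac29-2\mu^2+\Bigl(\frac13-\mu\Bigr)^2\Bigr)=\frac29+\frac{2\mu}3+\mu^2
<\frac29+\frac{2u}3+u^2\le f(u).$$
(By convexity, the last inequality need only be checked at $u=0,1/5,2/9$.) This contradicts~\eqref{heavy}.

Now suppose that $p<1/3$ and, for a contradiction, that $3\mu+2\nu<4u$. By Claim~\ref{area} and~\eqref{strip},
$$1-\lambda(u)\le\frac49-2p\Bigl(\frac13-\mu\Bigr)-\mu^2+2z_0\mu-2u(z_0-\nu)\le\frac8{27}+E,$$
where we used $p>2/9$ and put
$$E:=\frac{4\mu}9-\mu^2+2u\nu+2(\mu-u)z_0.$$
Since $f(u)\ge3/10+u/2$, we contradict~\eqref{heavy} once we show that $E\le u/2+1/270$.

If $\mu\ge u$, then $z_0\le\mu$ and $2\nu<4u-3\mu$ give $E\le4\mu/9+\mu^2-5u\mu+4u^2$. This is convex in $\mu$, and
$u\le\mu\le4u/3$. At the endpoints it equals $4u/9$ and
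$$\frac{16u}{27}-\frac{8u^2}9=\frac u2+\Bigl(\frac{5u}{54}-\frac{8u^2}9\Bigr)\le\frac u2+\frac{25}{10368}
<\frac u2+\frac1{270}.$$
If $\mu<u$, then $z_0\ge\nu$ gives $E\le4\mu/9-\mu^2+2\nu\mu$. For $u\le1/18$ we use $\nu\le\mu$ to get
$E\le4u/9+u^2\le u/2$. For $1/18\le u\le2/9$ we use $2\nu<4u-3\mu$ to get
$$E\le4\mu(u+1/9)-4\mu^2\le(u+1/9)^2\le u/2.\qedhere$$
\end{proof}

Since $\int_0^\infty(3\ell(\xi)+2\ell(2\xi))\,d\xi=4\int_0^\infty\ell(\xi)\,d\xi$, Claim~\ref{levels} shows that the
right-hand side of~\eqref{layers} is nonnegative in both cases. Together with Claim~\ref{middle}, this proves
Lemma~\ref{weights}.

\subsection{Almost perfect matchings}

To pass from fractional matchings to matchings we repeatedly delete pairs of large load. This device is also used
in~\cite{hlwy}.

\begin{proof}[Proof of Lemma~\ref{almost}]
Choose an integer $K$ with $1/n\ll1/K\ll\sigma$. We first show that $H'$ has a perfect fractional matching whenever
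it is obtained from $H$ by deleting at most $3Kn$ edges at each vertex.

If not, then by Farkas' lemma there are real weights on the vertices such that every edge of $H'$ has nonnegative
weight while the total weight is negative. List the weights as $w_1\le\dots\le w_n$ and put
$Q(u):=w_{\lceil un\rceil}$. Fix $u\in(0,1]$ and let $i:=\lceil un\rceil$. Among the first $i$ vertices in this order,
some vertex $v$ has degree at least $d_i$ in $H$. Each pair in $N_{H'}(v)$ gives two squares of area $1/n^2$ which
consist of pairs that are not $u$-light. So
$$1-\lambda(u)\ge2(d_i-3Kn)/n^2.$$
This is at least $f(u)-2\rho$, and it is at least $f(u)+2\rho$ if $i\le m$. Clearly $i\le m$ if $u\le1/3$. If
$Q(u)<0$, then the first $i$ vertices span no edge of $H'$. So they span fewer than $\rho n^3$ edges of $H$, and again
$i\le m$. Lemma~\ref{weights}, with $2\rho$ in place of $\rho$, now gives $\int_0^1Q\ge0$, a contradiction.

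We now choose $K$ perfect fractional matchings of $H$ in turn. Call a pair \emph{saturated} if its loads in those
chosen so far sum to at least $1$. Each vertex lies in at most $2K$ saturated pairs, and there are at most $Kn$ such
pairs in total. So each vertex lies in at most $3Kn$ edges which contain a saturated pair, and we can choose the next
fractional matching to avoid all these edges. In the average of the $K$ fractional matchings, every pair has load at
most $2/K$. The lemma follows from Theorem~\ref{kahn}.
\end{proof}

\subsection{Absorbing}

The absorbing lemma of~\cite{hps} needs minimum degree above $\frac12\binom n2$, and Bowtell and Hyde~\cite{bh}
adapted it to their setting. We need a further variant.

\begin{lemma}\label{absorb}
Let $1/n\ll\eta\ll\gamma\ll1$ and let $H$ be a $3$-graph on $n$ vertices which satisfies~\eqref{cond}. Then $H$ has a
matching $M^*$ with at most $\eta n$ edges such that $H[V(M^*)\cup L]$ has a perfect matching for every
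$L\subseteq V(H)\setminus V(M^*)$ with $|L|\le\eta^2n$ and $3\mid|L|$.
\end{lemma}

\begin{proof}
A set $S$ \emph{absorbs} a triple $X$ if it is disjoint from $X$ and both $H[S]$ and $H[S\cup X]$ have perfect
matchings. Call $U\subseteq V(H)$ \emph{$m$-absorbable} if every triple in $U$ is absorbed by $\Omega(n^m)$ sets of size
$m$, where the implied constants depend only on $\gamma$. Let $U_0,U_1,U_2,U_3$ consist of those $v_i$ with $i>2n/9$,
$i>n/5$, $i>n/7$ and $i>0$ respectively.

By~\eqref{approx}, the vertices of these four sets have degree at least $c\binom n2$ with $c=4/9$, $2/5$, $13/35$ and
$3/10$ respectively. The proportions of pairs not contained in $U_0$, $U_1$ and $U_2$ are asymptotically $32/81$, $9/25$
and $13/49$. Since $2/5>32/81$, $13/35>9/25$ and $3/10>13/49$, every vertex of $U_{j+1}$ forms an edge with
$\Omega(n^2)$ pairs in $U_j$, for $j=0,1,2$. In particular, $U_0$ spans $\Omega(n^3)$ edges.

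We first show that $U_0$ is $18$-absorbable. Let $Z:=\{v_i:i>2n/3\}$. By~\eqref{approx}, we have
$|N_H(x)\cap N_H(w)|\ge\gamma n^2/4$ for all $x\in U_0$ and $w\in Z$. Given a triple $x_1x_2x_3$ in $U_0$, choose an edge
$y_1y_2y_3$ in $U_0$, vertices $w_1,w_2,w_3\in Z$ and pairs
$$e_j\in N_H(x_j)\cap N_H(w_j),\qquad e_j'\in N_H(y_j)\cap N_H(w_j)\qquad(j=1,2,3),$$
without repeating any vertex. There are $\Omega(n^{18})$ choices. The $18$ chosen vertices are matched by the edges
$w_je_j$ and $y_je_j'$. Together with $x_1,x_2,x_3$, they are matched by $y_1y_2y_3$ and the edges $x_je_j$ and $w_je_j'$.

Next, if $U_j$ is $m$-absorbable then $U_{j+1}$ is $(2m+6)$-absorbable. Indeed, given a triple $X=x_1x_2x_3$ in $U_{j+1}$,
choose disjoint pairs $e_i\in N_H(x_i)$ in $U_j\setminus X$. Split their six vertices into triples $X_1,X_2$, and choose
$m$-sets $S_1,S_2$ which absorb $X_1,X_2$ respectively and avoid all vertices chosen earlier. Then
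$X_1\cup S_1\cup X_2\cup S_2$ absorbs $X$, and we obtain $\Omega(n^{2m+6})$ sets in this way. So with $m:=186$ there is a
$\beta=\beta(\gamma)>0$ such that every triple is absorbed by at least $\beta n^m$ sets of size $m$.

Select each $m$-set independently with probability $\eta n^{1-m}$. By the inequalities of Markov and Chernoff, with
positive probability we select at most $\eta n/m$ sets, at most $\eta^2n$ pairs of them intersect, and every triple is
absorbed by at least $\beta\eta n/2$ of them. Delete the selected sets which meet another selected set or have no perfect
matching. Every triple is still absorbed by at least $\beta\eta n/2-2\eta^2n\ge\eta^2n$ sets. Let $M^*$ be the union of
perfect matchings of the remaining sets. Given $L$, split it into triples and absorb each by a different set.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
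Choose $1/n_0\ll\eta\ll\rho\ll\eps\ll\gamma$. By Lemma~\ref{extremal}, we may assume that every set of
$n-\lfloor n/3\rfloor$ vertices spans more than $\eps n^3$ edges. Take $M^*$ from Lemma~\ref{absorb}, and let
$H':=H-V(M^*)$ have $n'\ge(1-3\eta)n$ vertices. By~\eqref{approx}, the $i$th smallest degree in $H'$ is at least
$$\bigl(\min\{f(i/n')+\gamma,\,5/9\}-20\eta\bigr)(n')^2/2.$$
Put $m:=\lfloor(2/3-\eps/2)n'\rfloor$. For $i\le m$ we have $f(i/n')\le5/9-\eps/3$, so $H'$ satisfies both degree
conditions of Lemma~\ref{almost}. Any set of more than $m$ vertices can be enlarged to one of size at least
$n-\lfloor n/3\rfloor$ by adding at most $\eps n$ vertices of $H$. So it spans at least $\eps n^3/2$ edges.

Thus $H'$ has a matching covering all but at most $\eta^2n$ of its vertices. By the choice of $M^*$, there is a matching
in $H$ which covers all but at most two vertices.
\end{proof}

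Finally, we use a reduction which is attributed to Allen in the closing remark of~\cite{kot}.

\begin{proof}[Proof of Theorem~\ref{anyd}]
Add $a:=N-n$ new vertices to $H$, together with all triples meeting them. Since $N-3(d+a)\in\{0,1\}$, we have
$\lfloor N/3\rfloor=d+a$ and $N-\lfloor N/3\rfloor=n-d$. The new vertices lie in no non-edges, and the non-edges at each old
vertex are unchanged. So the new $3$-graph satisfies~\eqref{cond} with $N$ and $\gamma/2$ in place of $n$ and $\gamma$. By
Theorem~\ref{main} it has a matching of size $d+a$, and at least $d$ of these edges lie in $H$.
\end{proof}

\noindent
{\bf Remark.} It remains open how far $f$ can be lowered on $[0,1/3)$. It cannot go below $1/9$, by the example after
Theorem~\ref{anyk}. Nor can it go below $2u(1-u)$, as one sees from the triples which meet a set of odd size about $un$ in
an even number of vertices. It would also be interesting to remove the error term $\gamma$ from~\eqref{cond}. Bowtell and
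Hyde~\cite{bh} suggest an exact form of the bound $\frac49\binom n2$ for the case when $2n/3$ vertices exceed $D_3(n,n/3)$,
and our argument does not settle this.

\begin{thebibliography}{99}

\bibitem{afh} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov, Large matchings in uniform hypergraphs
and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} {\bf 119} (2012), 1200--1215.

\bibitem{bde} B.~Bollob\'as, D.E.~Daykin and P.~Erd\H{o}s, Sets of independent edges of a hypergraph,
\emph{Quart. J. Math. Oxford} {\bf 27} (1976), 25--32.

\bibitem{bh} C.~Bowtell and J.~Hyde, A degree sequence strengthening of the vertex degree threshold for a perfect matching
in $3$-uniform hypergraphs, \emph{SIAM J. Discrete Math.} {\bf 36} (2022); arXiv:2008.12222.

\bibitem{clz} M.~Cao, H.~Liu and H.~Zhang, A near-optimal linear range for the Erd\H{o}s matching conjecture,
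arXiv:2608.19118.

\bibitem{chv} V.~Chv\'atal, On Hamilton's ideals, \emph{J. Combin. Theory Ser. B} {\bf 12} (1972), 163--168.

\bibitem{dh} D.E.~Daykin and R.~H\"aggkvist, Degrees giving independent edges in a hypergraph,
\emph{Bull. Austral. Math. Soc.} {\bf 23} (1981), 103--109.

\bibitem{fu} Fu, Han, Wang, Yan, Zhang and Zhou, Sharp small-deviation inequalities for sums of independent nonnegative
random variables, arXiv:2607.23980.

\bibitem{gkly} M.~Guo, T.~Kan, H.~Lu and F.~Yuan, Ore-degree conditions for hypergraph matchings, arXiv:2610.41787.

\bibitem{hps} H.~H\`an, Y.~Person and M.~Schacht, On perfect matchings in uniform hypergraphs with large minimum vertex
degree, \emph{SIAM J. Discrete Math.} {\bf 23} (2009), 732--748.

\bibitem{hlwy} J.~Han, H.~Lu, B.~Wang and F.~Yuan, Exact minimum $d$-degree thresholds for hypergraph perfect matchings,
arXiv:2608.21347.

\bibitem{kahn} J.~Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem,
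\emph{Random Structures Algorithms} {\bf 8} (1996), 149--157.

\bibitem{khan} I.~Khan, Perfect matchings in $3$-uniform hypergraphs with large vertex degree,
\emph{SIAM J. Discrete Math.} {\bf 27} (2013), 1021--1039.

\bibitem{kot} D.~K\"uhn, D.~Osthus and A.~Treglown, Matchings in $3$-uniform hypergraphs,
\emph{J. Combin. Theory Ser. B} {\bf 103} (2013), 291--305.

\bibitem{posa} L.~P\'osa, A theorem concerning Hamilton lines, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}
{\bf 7} (1962), 225--226.

\bibitem{rrs} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, Perfect matchings in large uniform hypergraphs with large
minimum collective degree, \emph{J. Combin. Theory Ser. A} {\bf 116} (2009), 613--636.

\bibitem{wx} L.~Wei and K.~Xu, Ore-degree conditions for matchings in uniform hypergraphs, arXiv:2611.09064.

\bibitem{zcl} H.~Zhang, M.~Cao and M.~Lu, On degree bounds of $k$-uniform hypergraphs with bounded matching number,
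arXiv:2605.21208.

\bibitem{zzl} Y.~Zhang, Y.~Zhao and M.~Lu, Vertex degree sums for perfect matchings in $3$-uniform hypergraphs,
arXiv:1710.04752.

\end{thebibliography}

\end{document}
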